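# Optimal Semi-Device-Independent Randomness Generation from *n* Energy-Bounded Preparations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semi-device-independent (semi-DI) quantum random number generators can certify randomness from a bound on the energy of the prepared pulses. We determine how much randomness such a generator can certify with $n$ inputs and one untrusted measurement with arbitrarily many outcomes. For a source uncorrelated with other devices, the optimal conditional min-entropy is exactly $\log_2[n(n+1)/2]$ bits per round, and an explicit time-bin protocol approaches it. For every $n\ge3$ this exceeds $\log_2(n+1)$, which was published as an upper bound for all black-box measurements and which we therefore disprove. We also find the optimum under four other assumptions: $\log_2(2n)$ for shared randomness with a peak-energy bound ($n\geq3$), $\log_2 n$ for an average-energy bound, $\log_2[n(n+1)/2]$ for an overlap bound, and $\log_2(n^2-n+1)$ for trusted pure states. All results are analytic.

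## I. Introduction

Cryptography needs numbers that no adversary can predict, including the manufacturer of the generator. Quantum random number generators (QRNGs) supply them at different levels of trust [1]. Trusted-device generators are fast but depend on a model of the apparatus. Device-independent generators avoid that model at the cost of a Bell test [2]. Semi-DI protocols keep a simple prepare-and-measure layout and constrain one property of the source, such as the overlap [3] or the energy [4,5] of its states.

Tebyanian *et al.* [6] extended this approach to $n$ inputs and $d$ outcomes. Their two ternary time-bin configurations were estimated to give 0.258 and 0.349 bits per round with lossless detectors. The estimate uses a semidefinite program (SDP) in which all overlaps are equal and real. For $n\ge3$, later work treats that choice as a benchmark rather than a proven worst case [7].

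Several advances followed. Three preparations have been used to certify more than one bit from overlap assumptions [8]. SDP relaxations now handle photon-number constraints directly, and numerically give nearly $\log_2 n$ bits for $n\le4$ [9]. Binary protocols have been analysed against quantum adversaries [10,11]. Under a dimension bound, the optimum as a function of the dimension is known, using many preparations and measurement settings [12].

As a function of the number of inputs, the accepted limit is Theorem 1 of Ioannou, Brask and Brunner [13]. It states that $n$ preparations never certify more than $\log_2(n+1)$ bits, even if the states are fully known. Its tightness was shown numerically for $n=2$, and it is cited as a limitation in Refs. [9,12].

In this work we show that this limit fails for every $n\ge3$, and we find the correct one. Under the assumptions of Ref. [6], the number of unpredictable outcomes grows quadratically with $n$, so the certifiable entropy is asymptotically twice the presumed maximum. We then determine the optimum when the assumptions on the source are weakened or strengthened.

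Our proofs use three known ideas. Measurements with linearly dependent elements are mixtures of measurements with fewer outcomes [14]. Fidelity cannot decrease under measurement [15]. An extremal measurement can be certified by fixing the kernels of its elements [16,17]. Certification of measurements from an overlap bound was introduced in Ref. [18].

## II. Framework

### A. Protocol

The preparation device receives a uniformly random input $x\in\{1,\dots,n\}$, with $n\ge2$, and emits a state of at least $n$ optical modes. The measurement device returns one of $d$ outcomes, where $d$ is finite but arbitrary. As in Ref. [6], the rounds are independent and identically distributed.

The adversary knows a variable $\lambda$, independent of $x$, that selects a strategy with probability $q_\lambda>0$. A strategy consists of possibly mixed states $\rho_x^\lambda$ and a positive-operator valued measure (POVM) $\{M_b^\lambda\}$. The user observes

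$$p(b|x)=\sum_\lambda q_\lambda\,p_\lambda(b|x),\qquad p_\lambda(b|x)=\mathrm{Tr}[\rho_x^\lambda M_b^\lambda].\tag{1}$$

The conditional min-entropy is $H_{\min}=-\log_2P_{\rm guess}$, with

$$P_{\rm guess}=\sup\ \frac1n\sum_{x,\lambda}q_\lambda\max_b\,p_\lambda(b|x).\tag{2}$$

The supremum runs over all realizations of $p$ allowed by the assumption on the source. Let $\hat N$ be the total photon number and $0<\mu<1$. We consider five assumptions.

- **(E1) Isolated source.** The states do not depend on $\lambda$, and $\mathrm{Tr}[\hat N\rho_x]\le\mu$ for all $x$. This is the assumption of Ref. [6].
- **(E2) Peak energy** [4]. $\mathrm{Tr}[\hat N\rho^\lambda_x]\le\mu$ for all $x,\lambda$.
- **(E3) Average energy** [4,9]. $\sum_\lambda q_\lambda\mathrm{Tr}[\hat N\rho^\lambda_x]\le\mu$ for all $x$.
- **(O) Overlap.** The fidelities obey $\|\sqrt{\rho_x^\lambda}\sqrt{\rho_y^\lambda}\|_1\ge\delta$ for all $x,y,\lambda$.
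- **(T) Trusted states.** The states are known, pure and independent of $\lambda$.

We call $p$ *rigid* if it has a realization and every realization has $p_\lambda=p$ for all $\lambda$. For a rigid correlation, $P_{\rm guess}=\frac1n\sum_x\max_bp(b|x)$.

### B. Implementation

Let $|0\rangle$ be the vacuum and $|1_k\rangle$ a single photon in time bin $k$. The source prepares

$$|\psi_x\rangle=\sqrt{1-\mu}\,|0\rangle+\sqrt{\frac{n\mu}{n-1}}\sum_{k=1}^n\Big(\delta_{xk}-\frac1n\Big)|1_k\rangle,\tag{3}$$

which has mean photon number $\mu$.

The outcomes are the pairs $b=(ij)$ with $1\le i\le j\le n$. Their number is

$$D=n(n+1)/2 .$$

Let $m_k(ij)=\delta_{ki}+\delta_{kj}$ count how often $k$ appears in the pair. Then

$$\sum_km_k(b)=2,\qquad\sum_bm_k(b)=n+1,\qquad\sum_bm_k(b)m_l(b)=(n+2)\delta_{kl}+1.\tag{4}$$

The receiver has POVM elements $|\phi_b\rangle\langle\phi_b|$, where

$$|\phi_b\rangle=\frac{|0\rangle}{\sqrt D}-\frac1{\sqrt{n+2}}\sum_k\Big(m_k(b)-\frac2n\Big)|1_k\rangle.\tag{5}$$

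By Eq. (4), these elements sum to the projector onto the span of the states (3). The POVM can be completed arbitrarily outside that span. Equations (3) and (5) describe the honest devices and are not assumed in the security analysis.

### C. Input-output correlation

We parametrize the energy by $0<u<1/2$:

$$Z=D-2(n+1)u+(n+3)u^2,\qquad\delta_u=1-\frac{(n+2)u^2}{Z},\qquad\mu_u=\frac{n-1}{n}(1-\delta_u).\tag{6}$$

At $\mu=\mu_u$ the states have overlap $\delta_u$, and $1-\mu_u=D(1-2u/n)^2/Z$. Equations (3) and (5) then give

$$p_u(b|x)=\frac{[1-u\,m_x(b)]^2}{Z}.\tag{7}$$

Observed data $p'$ are tested with the witness

$$\Delta(p')=\frac1n\sqrt{\frac ZD}\sum_{x,b}\frac{p'(b|x)}{1-u\,m_x(b)}-\sqrt{1-\mu_u}.\tag{8}$$

Appendix A shows that $\Delta\ge0$ for every strategy with energies at most $\mu_u$, and that $\Delta(p_u)=0$.

## III. Results

**Theorem 1.** *Fix $n\ge2$ and one of the five assumptions. The supremum of $H_{\min}$ over the parameter of the assumption ($\mu$, $\delta$ or the states), over $d$ and over all realizable correlations equals $\log_2K$, with $K$ given below.*

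| Assumption | $K$ | $n=2$ | $n=3$ | $n=4$ | $n=7$ |
|---|---|---|---|---|---|
| (E1) isolated source | $n(n+1)/2$ | 3 | 6 | 10 | 28 |
| (E2) peak energy | $\min\{2n,\ n(n+1)/2\}$ | 3 | 6 | 8 | 14 |
| (E3) average energy | $n$ | 2 | 3 | 4 | 7 |
| (O) overlap | $n(n+1)/2$ | 3 | 6 | 10 | 28 |
| (T) trusted states | $n^2-n+1$ | 3 | 7 | 13 | 43 |

*In particular, $p_u$ is rigid under (E1) with $\mu=\mu_u$ and under (O) with $\delta=\delta_u$. It certifies exactly $\log_2Z$ bits, and $Z\to D$ as $u\to0$.*

The proof is given in Appendices A–C. Each upper bound comes from an attack whose strategies use at most $K$ outcomes. The same optima therefore hold for the conditional Shannon entropy. For instance, a binary-input protocol under (E3) cannot certify more than one bit, however finely a homodyne signal is binned.

The smallest counterexample to the $\log_2(n+1)$ bound has three inputs. For $u=1/4$ we have $\mu=1/21$ and $\delta=13/14$, and the values of $70\,p(b|x)$ are:

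| | (11) | (22) | (33) | (12) | (13) | (23) |
|---|---|---|---|---|---|---|
| $x=1$ | 4 | 16 | 16 | 9 | 9 | 16 |
| $x=2$ | 16 | 4 | 16 | 9 | 16 | 9 |
| $x=3$ | 16 | 16 | 4 | 16 | 9 | 9 |

Hence $P_{\rm guess}=8/35<1/4$. Appendix C.1 verifies this in a few lines, and the argument also covers fully known states.

The step that fails in Ref. [13] is the restriction to rank-one POVM elements whose generalized Bloch vectors lie in the span of those of the states. In this example, the data force six linearly independent POVM elements. They cannot all lie in the four-dimensional span of the three states and the identity.

The certification does not require exact data.

**Theorem 2.** *Under (E1) with $\mu=\mu_u$, every realizable $p'$ with the outcomes of Sec. II B satisfies*

$$P_{\rm guess}\le\max_{x,b}p'(b|x)+40\sqrt{\Delta(p')/\mu}.\tag{9}$$

The constant does not depend on $n$ or $\mu$. As a consequence, weak coherent states also approach $\log_2D$ bits (Appendix A.4).

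The gain also persists away from the limit of vanishing energy.

**Theorem 3.** *Let $n\ge3$.*

*(a) For every $0<\mu<1/n$, an explicit correlation with $2n$ outcomes certifies more than $\log_2(2n-2)$ bits under both (E1) and (E2).*

*(b) Let $0<\mu<1/2$, and suppose $k=\lceil D(1-2\mu)^2\rceil-1\ge1$. Under (E1) at this fixed $\mu$,*

$$\log_2D-\log_2\Big(1+\frac{D/k-1}{n}\Big)\le\sup_pH_{\min}\le\log_2D.\tag{10}$$

Thus at any fixed $\mu<1/2$ the optimum is $\log_2[n(n+1)/2]-O(1/n)$.

For $n=3$, the family in part (a) certifies more than $\log_2(17/4)>2.08$ bits at every $\mu\in(2/27,\,10/51)$. This interval contains the operating points $\mu\approx0.18$ and $\mu\approx0.164$, where Ref. [6] reports 0.258 and 0.349 bits. The assumptions and the figure of merit are the same, while the honest states and receiver differ.

All our lower bounds survive if the measurement device, but not the source, is entangled with the adversary. Fix the measurement she uses to guess the outcome for one input. It commutes with the devices' operations, so its result can be included in $\lambda$. Our bounds hold for each input separately, so they apply to each such measurement.

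## IV. Conclusion

We have determined the largest entropy that $n$ preparations and one black-box measurement can certify under five assumptions on the source. For the isolated energy-bounded source of Ref. [6] it is $\log_2[n(n+1)/2]$. For trusted pure states, $\log_2(n^2-n+1)$ replaces the bound of Ref. [13]. Under an energy bound, isolating the source asymptotically doubles the certifiable entropy.

These are single-round limits, and we report no experiment. The receiver (5) measures superpositions of the vacuum and one photon, and we give no linear-optical design for it. The constant in Eq. (9) is not optimized: for $n=3$, it guarantees more than two bits only when $\Delta/\mu$ is of order $10^{-6}$ or smaller. The true noise tolerance, the exact optimum at given $n$ and $\mu$, and the case of an entangled source [10] remain open.

## Appendix A: Guessing probability for *n* inputs and *d* outcomes

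For a correlation $p$, let $a_x\in\mathbb R^d$ be the unit vector with entries $a_x(b)=\sqrt{p(b|x)}$. A dot denotes the scalar product. Other products, such as $a_xa_y$, are entrywise. We write $c=\sqrt{1-\mu}$.

### 1. Realizable correlations

Consider pure states with Gram matrix $G$. A POVM defines matrices $(\Gamma_b)_{xy}=\langle\psi_x|M_b|\psi_y\rangle$ such that

$$\Gamma_b\succeq0,\qquad\sum_b\Gamma_b=G,\qquad p(b|x)=(\Gamma_b)_{xx}.\tag{A1}$$

Every such family comes from a POVM. If $\Psi$ has columns $\psi_x$ and pseudoinverse $\Psi^+$, take $M_b=(\Psi^+)^\dagger\Gamma_b\Psi^+$ on the span of the states. Choosing $(\Gamma_b)_{xy}=a_x(b)a_y(b)$ shows that *any pure states with $\langle\psi_x|\psi_y\rangle=a_x\cdot a_y$ can produce $p$*.

**Lemma 1.** *If a single strategy produces $p$ with energies at most $\mu_x$, there is a unit vector $z\ge0$ with $(a_x\cdot z)^2\ge1-\mu_x$ for all $x$. Conversely, for any unit vector $z\geq0$, there are pure states with overlaps $a_x\cdot a_y$ and energies $1-(a_x\cdot z)^2$, and these can produce $p$.*

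*Proof.* Since $\hat N\succeq\mathbb I-|0\rangle\langle0|$, the number $c_x=\langle0|\rho_x|0\rangle^{1/2}$ obeys $c_x^2\ge1-\mu_x$. Let $\Omega=|0\rangle\otimes|0\rangle$. By a unitary on the purifying system, we can choose a purification $\psi_x$ of $\rho_x$ with $\langle\Omega|\psi_x\rangle=c_x$. Put $z_b=\|M_b^{1/2}\Omega\|$. The Cauchy–Schwarz inequality gives

$$c_x=\sum_b\langle\Omega|M_b|\psi_x\rangle\le a_x\cdot z.$$

Conversely, the span of $z$ and the $a_x$ has dimension at most $n+1$. Map it isometrically into Fock space, sending $z$ to the vacuum and its orthogonal complement to one-photon states. The images of the $a_x$ are the required states. ∎

### 2. Primal: attacks

Discard the outcomes that never occur. The following is a form of the standard decomposition argument [14].

**Lemma 2.** *Let $L$ be a real space of functions of $b$, of dimension at most $K$, containing every $p(\cdot|x)$. Then the constant function $1$ is a convex combination $\sum_k\pi_kt^k$ of nonnegative functions $t^k$. Each has at most $K$ nonzero values and satisfies*

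$$\sum_bt^k(b)f(b)=\sum_bf(b)\qquad\text{for all }f\in L.\tag{A2}$$

*Proof.* The nonnegative solutions of Eq. (A2) form a polyhedron containing $1$. It is bounded, because $L$ contains the strictly positive function $\sum_xp(\cdot|x)$. It is defined by at most $K$ independent equations, so its vertices have at most $K$ nonzero entries. ∎

The correlations $p_k(b|x)=t^k(b)p(b|x)$ are normalized and average to $p$. If they are allowed strategies, then $P_{\rm guess}\ge1/K$. It remains to choose $L$ for each assumption.

**(E1).** Averaging the POVMs over $\lambda$ gives a single strategy for $p$. Lemma 1 then supplies states with energies at most $\mu$ and overlaps $a_x\cdot a_y$. Take $L=\mathrm{span}\{a_xa_y\}$, which has dimension at most $D$. By Eq. (A2), the vectors $\sqrt{t^k}\,a_x$ have the same scalar products as the $a_x$. The same states therefore produce every $p_k$, and $H_{\min}\le\log_2D$.

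In the next three cases the states may depend on $\lambda$. We decompose each $p_\lambda$ separately and drop its index.

**(O).** Monotonicity of the fidelity [15] gives $a_x\cdot a_y\ge\delta$. The preceding decomposition applies, so $H_{\min}\le\log_2D$.

**(E2).** The bound $\log_2D$ follows as for (E1). For the other bound, let $v$ be the point of smallest norm in the convex hull of the $a_x$. Then $v\cdot a_x\ge|v|^2$, and Lemma 1 gives $|v|\ge v\cdot z\ge c$.

Take $L=\mathrm{span}\{a_x^2,\,va_x\}$. It has dimension at most $2n$ and contains $v^2$. Hence $z^k=\sqrt{t^k}\,v/|v|$ is a unit vector, and

$$(\sqrt{t^k}\,a_x)\cdot z^k=v\cdot a_x/|v|\ge c.$$

By Lemma 1, each $p_k$ is allowed, so $H_{\min}\le\log_2(2n)$.

**(E3).** Let $\mu_x$ be the energies of the strategy and take $z$ from Lemma 1. Choose $L=\mathrm{span}\{a_x^2\}$, of dimension at most $n$. Define

$$R_k=\sum_bt^k(b)z_b^2,\qquad\ell_{kx}=\sum_bt^k(b)z_ba_x(b).$$

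Lemma 1, applied with the vector $\sqrt{t^k/R_k}\,z$, realizes $p_k$ with energies $1-\ell_{kx}^2/R_k$. If $R_k=0$, read the fraction as zero; any unit vector then gives energies at most 1. Since $\sum_k\pi_kR_k\le1$, the Cauchy–Schwarz inequality yields

$$\sum_k\pi_k\frac{\ell_{kx}^2}{R_k}\ge\Big(\sum_k\pi_k\ell_{kx}\Big)^2=(a_x\cdot z)^2\ge1-\mu_x.$$

The average energies have not increased, so $H_{\min}\le\log_2n$.

### 3. Dual: witness

Call a strictly positive correlation *balanced at energy $\mu$* if there are a unit vector $z$ and weights $w_x>0$, summing to one, such that

$$\sum_xw_xa_x=c\,z,\qquad a_x\cdot z=c\quad\text{for all }x.\tag{A3}$$

It is realizable at energy $\mu$ by Lemma 1. If $a_x\cdot a_y=\delta$ for all $x\ne y$, then Eq. (A3) holds with $w_x=1/n$ and $\mu=(1-1/n)(1-\delta)$.

Put $g_x=a_x/z$, so that $\sum_xw_xg_x(b)=c$ for every $b$. Define

$$\Delta(p')=\sum_{x,b}w_x\frac{p'(b|x)}{g_x(b)}-c.\tag{A4}$$

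Equation (A3) gives $\Delta(p)=0$. For any strategy, with $\psi_x$, $\Omega$ and $c_x$ as in Lemma 1,

$$\Delta(p_\lambda)=\sum_{x,b}\frac{w_x}{g_x(b)}\big\|M_b^{1/2}\big(\psi_x-g_x(b)\Omega\big)\big\|^2+2\sum_xw_x(c_x-c).\tag{A5}$$

To check this identity, expand the squared norms. The three resulting sums are $\Delta(p_\lambda)+c$, $-2\sum_xw_xc_x$ and $c$. Under (E1) or (E2), every term in Eq. (A5) is nonnegative.

**Lemma 3.** *Let $p$ be balanced at energy $\mu$.*

*(a) If the products $a_xa_y$ span $\mathbb R^d$, then $p$ is rigid under (E1).*

*(b) If the functions $g_x$ and $g_x^2$ span $\mathbb R^d$, then $p$ is rigid under (E2), and hence under (E1).*

*Proof.* The numbers $\Delta(p_\lambda)\ge0$ average to zero, so they all vanish. Every strategy therefore has $c_x=c$ and $M_b^{1/2}\psi_x=g_x(b)M_b^{1/2}\Omega$. With $r_\lambda(b)=\langle\Omega|M_b^\lambda|\Omega\rangle$, this gives

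$$p_\lambda(\cdot|x)=g_x^2\,r_\lambda,\qquad\langle\psi_x|\psi_y\rangle=r_\lambda\cdot(g_xg_y),\qquad r_\lambda\cdot g_x=c.$$

(a) The purifications can be chosen independently of $\lambda$. The products $g_xg_y=a_xa_y/z^2$ span $\mathbb R^d$, so the second relation makes $r_\lambda$ independent of $\lambda$. Then $p_\lambda$ is independent of $\lambda$ and equals its average $p$.

(b) Both $r_\lambda$ and $z^2$ have scalar product $c$ with each $g_x$, and scalar product $1$ with each $g_x^2$. Thus $r_\lambda=z^2$ and $p_\lambda=p$. ∎

We now apply the lemma to $p_u$. By Eq. (4), $a_x\cdot a_y=\delta_u$ for $x\ne y$, so $p_u$ is balanced at $\mu_u$. The sum $\sum_xa_x$ is a nonzero constant function. Therefore $z$ is uniform, and Eq. (A4) becomes Eq. (8).

The span of the $a_x$ contains $1$, and hence every $m_x$. Moreover,

$$m_im_j=\mathbb 1_{(ij)}\quad(i<j),\qquad\tfrac12m_i(m_i-1)=\mathbb 1_{(ii)},\tag{A6}$$

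where $\mathbb 1_b$ is the indicator of outcome $b$. So the products $a_xa_y$ span $\mathbb R^D$, and $p_u$ is rigid with $P_{\rm guess}=1/Z$. This proves Theorem 1 for (E1).

### 4. Imperfect data

*Proof of Theorem 2.* Here $g_x=\kappa(1-um_x)$ with $\kappa^2=D/Z$. For $0<u<1/2$ we have $(n-1)(2n+1)/4<Z<D$, so $1<\kappa^2<12/5$. Equation (6) and $(n-1)(n+2)\le2D$ also give $\mu\le2u^2\kappa^2/n$.

The vectors $\chi_x=(\kappa\Omega-\psi_x)/(\kappa u)$ do not depend on $\lambda$. Neither do the numbers

$$\hat r(ij)=\mathrm{Re}\langle\chi_i|\chi_j\rangle\quad(i<j),\qquad\hat r(ii)=\tfrac12\mathrm{Re}\langle\chi_i|\chi_i-\Omega\rangle.$$

For a given $\lambda$, define the isometry $J\phi=\bigoplus_b(M_b^\lambda)^{1/2}\phi$, and let functions of $b$ act on the direct sum by multiplication. Set

$$\xi_x=J\chi_x-m_xJ\Omega,\qquad e_\lambda^2=\sum_x\|\xi_x\|^2.$$

Since $J\psi_x-g_xJ\Omega=-\kappa u\,\xi_x$ and $g_x\le\kappa$, Eq. (A5) implies

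$$e_\lambda^2\le\frac{n\,\Delta(p_\lambda)}{\kappa u^2}\le\frac{2\kappa\,\Delta(p_\lambda)}{\mu}.\tag{A7}$$

Insert $J\chi_x=m_xJ\Omega+\xi_x$ into $\hat r$. Equation (A6) and $0\le m_x\le2$ give

$$|\hat r(b)-r_\lambda(b)|\le2\sqrt2\,e_\lambda+e_\lambda^2/2.$$

Next, the numbers $\sqrt{p_\lambda(b|x)}$ and $g_x(b)\sqrt{r_\lambda(b)}$ differ by at most $\kappa e_\lambda/2$, and their sum is at most $2\kappa$. Their squares thus differ by at most $\kappa^2e_\lambda$. Combining the two estimates,

$$|p_\lambda(b|x)-g_x(b)^2\hat r(b)|\le\gamma_\lambda:=\kappa^2(4e_\lambda+e_\lambda^2/2).$$

Averaging gives the same inequality for $p'$, with $\bar\gamma=\sum_\lambda q_\lambda\gamma_\lambda$. Therefore, for each $x$,

$$\sum_\lambda q_\lambda\max_bp_\lambda(b|x)\le\max_bp'(b|x)+2\bar\gamma.$$

Let $e^2=2\kappa\Delta(p')/\mu$. Equation (A7) and Jensen's inequality give $2\bar\gamma\le\kappa^2(8e+e^2)$. If $e\le1$, this is at most $9\kappa^2e\le40\sqrt{\Delta(p')/\mu}$. If $e>1$, the right-hand side of Eq. (9) exceeds one. ∎

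*Coherent states.* Put amplitude $\alpha(\delta_{xk}-1/n)$ in time bin $k$, with $\alpha^2=1-\delta_u$. This is the first configuration of Ref. [6] with a common displacement, and its energy is $\mu=\mu_u$. The overlaps are $e^{-\alpha^2}\in(\delta_u,1)$, so they equal $\delta_{u'}$ for some $u'<u$. By Eq. (A1), these states can produce $p_{u'}$. Its energy parameter is $\mu'=\mu_{u'}=\mu-O(\mu^2)$.

Under the uniform distribution on outcomes, $g_x$ has mean $c$ and mean square one. Hence $g_x=c+\sqrt\mu\,f_x$, where $f_x$ is $-m_x$ shifted and scaled to mean zero and variance one. Likewise $g'_x=c'+\sqrt{\mu'}f_x$, with $c'=\sqrt{1-\mu'}$. At fixed $n$,

$$\Delta(p_{u'})=\frac1{nD}\sum_{x,b}\frac{[g'_x(b)-g_x(b)]^2}{g_x(b)}+2(c'-c)=O(\mu^2).$$

Theorem 2 now gives $P_{\rm guess}\le1/D+O(\sqrt\mu)$.

## Appendix B: Energy bound with shared randomness and many inputs

### 1. Peak energy

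For $n=2$, use $p_u$. The span of $g_1$ and $g_2$ contains the constants, and $g_1$ takes three distinct values. So $1,g_1,g_1^2$ span $\mathbb R^3$, Lemma 3(b) applies, and $H_{\min}\to\log_23$.

For $n\ge3$, use outcomes $(j,s)$ with $j\in\{1,\dots,n\}$ and $s\in\{1,2\}$. For $0<t_1<t_2<1$, put

$$p(j,s|x)=\frac1{Z'}\begin{cases}t_s^2,&j=x,\\1,&j\ne x,\end{cases}\qquad Z'=2n-2+t_1^2+t_2^2.\tag{B1}$$

All scalar products $a_x\cdot a_y$ with $x\neq y$ are equal, so $p$ is balanced at

$$\mu=\frac{n-1}{n}\,\frac{(1-t_1)^2+(1-t_2)^2}{Z'}.\tag{B2}$$

Direct substitution gives $g_x=c(1+f_x)$, where now

$$f_x(j,s)=\tau_s(n\delta_{xj}-1),\qquad f_x^2(j,s)=\tau_s^2[n(n-2)\delta_{xj}+1],\qquad\tau_s=\frac{t_s-1}{n-1+t_s}.$$

The numbers $\tau_1$ and $\tau_2$ are negative and distinct.

Suppose $v$ is orthogonal to every $g_x$ and $g_x^2$. It is then orthogonal to $1$, $f_x$ and $f_x^2$. Put $V_s=\sum_jv(j,s)$. Orthogonality to $1$ and to $\sum_xf_x^2$ gives

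$$V_1+V_2=0,\qquad\tau_1^2V_1+\tau_2^2V_2=0,$$

so $V_1=V_2=0$. Because $n\ge3$, the remaining conditions become

$$\sum_s\tau_sv(x,s)=0,\qquad\sum_s\tau_s^2v(x,s)=0.$$

These force $v=0$. By Lemma 3(b), $p$ is rigid and $H_{\min}=\log_2Z'$.

Letting $t_1,t_2\to1$ proves Theorem 1 for (E2). Equation (B2) takes every value in $(0,1/n)$, which proves Theorem 3(a). For $n=3$ and $t_2=1/2$, varying $t_1$ covers $\mu\in(2/27,10/51)$ with $Z'>17/4$.

### 2. Average energy

We use the optimal state-discrimination correlation [19], whose randomness was studied numerically in Ref. [9]. Let $0<\mu<1-1/n$. Define acute angles by $\sin^2\theta=\mu$, $\sin^2\beta_0=1/n$ and $\alpha_0=\beta_0+\theta$. With $d=n$, set

$$p(x|x)=\sin^2\alpha_0,\qquad p(b|x)=\frac{\cos^2\alpha_0}{n-1}\quad(b\ne x).$$

Lemma 1 with uniform $z$ realizes $p$ at energy $\mu$.

Consider any realization under (E3), and take $z^\lambda$ from Lemma 1. For each $(\lambda,x)$, define $\alpha,\beta\in[0,\pi/2]$ by $\sin\alpha=a_x^\lambda(x)$ and $\sin\beta=z_x^\lambda$. The Cauchy–Schwarz inequality on the entries $b\ne x$ gives

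$$a_x^\lambda\cdot z^\lambda\le\cos(\alpha-\beta).\tag{B3}$$

Let $\mathbb E$ denote the average over $\lambda$ and uniform $x$. The data, the normalization of $z^\lambda$ and the energy bound give, respectively,

$$\mathbb E\cos2\alpha=\cos2\alpha_0,\qquad\mathbb E\cos2\beta=\cos2\beta_0,\qquad\mathbb E\cos(2\alpha-2\beta)\ge\cos2\theta.$$

With the positive constants $k_0=\sin2\theta$, $k_1=\sin2\beta_0$ and $k_2=\sin2\alpha_0$, define

$$\begin{aligned}Q(\alpha,\beta)&=|k_0+k_1e^{2i\alpha}-k_2e^{2i\beta}|^2\\&=k_0^2+k_1^2+k_2^2+2k_0k_1\cos2\alpha-2k_0k_2\cos2\beta-2k_1k_2\cos(2\alpha-2\beta).\end{aligned}$$

Then $\mathbb EQ\le Q(\alpha_0,\beta_0)=0$, so $Q$ vanishes for every $(\lambda,x)$. The equations $|k_0+k_1e^{2i\alpha}|=k_2$ and $|k_0-k_2e^{2i\beta}|=k_1$ then force $\alpha=\alpha_0$ and $\beta=\beta_0$.

Every $z^\lambda$ is therefore uniform. The energy bound now forces equality in Eq. (B3), so the entries $a_x^\lambda(b)$ with $b\ne x$ are all equal. Hence $p$ is rigid, with $P_{\rm guess}=\sin^2\alpha_0$. This tends to $1/n$ as $\mu\to0$, which proves Theorem 1 for (E3).

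### 3. Fixed energy with many inputs

*Proof of Theorem 3(b).* The upper bound was proved in Appendix A.2. For the lower bound, we construct a balanced correlation with $D$ outcomes and then perturb it to make it rigid.

Let $h\in\mathbb R^D$ be the uniform unit vector. Let $h'$ be the unit vector proportional to $k$ ones followed by $D-k$ entries equal to $t$. As $t$ runs from 0 to 1, $h\cdot h'$ runs from $\sqrt{k/D}<1-2\mu$ to 1. Choose $t\in(0,1)$ with $h\cdot h'=1-2\mu$. All squared entries of $h'$ are at most $1/k$.

The vectors $z=(h+h')/(2c)$ and $v=(h-h')/(2\sqrt\mu)$ are orthonormal. Choose unit vectors $\sigma_1,\dots,\sigma_{n-1}$ that form a regular simplex centred at the origin, in an $(n-2)$-dimensional subspace orthogonal to $z$ and $v$. Set

$$a_x=cz+\sqrt\mu\,(v\cos\epsilon+\sigma_x\sin\epsilon)\quad(x<n),\qquad a_n=h'=cz-\sqrt\mu\,v.$$

For small $\epsilon>0$ these unit vectors are strictly positive. They are linearly independent, since their span contains $z$, $v$ and every $\sigma_x$. They satisfy Eq. (A3) with weights proportional to $(1,\dots,1,(n-1)\cos\epsilon)$.

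A common rotation $O\in SO(D)$ preserves Eq. (A3). Let $F(O)$ be the determinant of the $D$ vectors $(Oa_x)(Oa_y)$, $x\le y$. Whether $F(O)$ vanishes depends only on the subspace spanned by the $Oa_x$. Some rotation maps this subspace onto $\mathrm{span}\{m_x\}$, where $F\ne0$ by Eq. (A6).

Since $F$ is real analytic and $SO(D)$ is connected, $F$ is nonzero at rotations arbitrarily close to the identity. Such rotations preserve positivity, so Lemma 3(a) gives rigid correlations at energy $\mu$. As $\epsilon\to0$ and $O\to\mathbb I$, their guessing probabilities tend to a value at most

$$\frac{n-1}{nD}+\frac1{nk}.$$

This is Eq. (10). ∎

## Appendix C: Overlap bound and trusted states

### 1. Overlap bound

Let $a_x$ be the vectors of $p_u$. For any realization under (O) with $\delta=\delta_u$, and any $x\ne y$,

$$\frac12\sum_b\Big[p_\lambda(b|x)\frac{a_y(b)}{a_x(b)}+p_\lambda(b|y)\frac{a_x(b)}{a_y(b)}\Big]\ge\sum_b\sqrt{p_\lambda(b|x)\,p_\lambda(b|y)}\ge\delta_u.$$

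The left-hand side averages to $a_x\cdot a_y=\delta_u$, so both inequalities are equalities for every $\lambda$.

The first equality gives $p_\lambda(b|x)=t(b)\,p_u(b|x)$, with $t$ independent of $x$. The second equality and normalization make $t-1$ orthogonal to every product $a_xa_y$. These products span $\mathbb R^D$ by Eq. (A6), so $t=1$. This proves Theorem 1 for (O).

### 2. Trusted states: upper bound

Put $K_n=n^2-n+1$, and fix the states and $d$. The correlations (A1) form a compact convex set. We show that it is the convex hull of its compact subset of correlations that use at most $K_n$ outcomes. It suffices to show that a dense set of linear functionals attain their maxima in this subset.

Write a functional as $\sum_b\mathrm{Tr}[C_b\Gamma_b]$, with $C_b$ real and diagonal. Call it *generic* if its restriction to each nonempty subset of the inputs has a unique maximizing correlation for the states in that subset. A support function is differentiable almost everywhere, and the maximizer is unique wherever it is differentiable [20]. Hence almost every functional is generic.

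We prove by induction on $n$ that the maximizer of a generic functional uses at most $K_n$ outcomes. For $n=1$ the maximizer is deterministic.

For $n\ge2$, let $\{\Gamma_b\}$ be optimal. Suppose first that all $\Gamma_b$ lie in a real subspace of dimension at most $K_n$. Apply Lemma 2 with $L$ the space of real linear functions of $\Gamma_b$. The families $\{t^k(b)\Gamma_b\}$ satisfy Eq. (A1) and are also optimal, so uniqueness proves the claim. This covers singular $G$, for which the dimension is at most $(n-1)^2$.

If $G\succ0$, the SDP is strictly feasible. Duality then gives a Hermitian matrix $Y$ with

$$Y-C_b\succeq0,\qquad(Y-C_b)\Gamma_b=0\qquad\text{for all }b.\tag{C1}$$

Join two inputs $x\ne y$ by an edge whenever $Y_{xy}\ne0$.

*If this graph is connected,* consider any real diagonal matrix $H$. Equation (C1) gives

$$\mathrm{Tr}\big([H,Y]\Gamma_b\big)=\mathrm{Tr}\big([H,Y-C_b]\Gamma_b\big)=0.$$

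By connectedness, $[H,Y]=0$ only when $H\propto\mathbb I$. The Hermitian matrices $i[H,Y]$ therefore span $n-1$ dimensions. All $\Gamma_b$ lie in the orthogonal complement, which has dimension $K_n$, and the claim follows.

*If the graph is disconnected,* $Y$ has two diagonal blocks, of sizes $s$ and $n-s$. The diagonal blocks of Eq. (C1) certify that the correlation is optimal on each of the two sets of inputs. By induction it uses at most $K_s+K_{n-s}\le K_n$ outcomes.

Thus $H_{\min}\le\log_2K_n$ under (T).

### 3. Trusted states: attainability

We construct $K_n$ nearly equal, linearly independent rank-one matrices $\Gamma_b$ whose supports are fixed by the data.

Let $S$ be the real antisymmetric matrix of size $n-1$ with $S_{jk}=1$ for $j<k$. For $\epsilon$ in a small ball around the origin of $\mathbb R^{n-1}$, put $E=\mathrm{diag}(\epsilon)$ and

$$\zeta=(\mathbb I+iES)^{-1}\epsilon=\epsilon-iES\epsilon+O(|\epsilon|^3),\qquad v(\epsilon)=\begin{pmatrix}1\\\zeta\end{pmatrix}.$$

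*On any open subset of the ball, the matrices $vv^\dagger$ span at least $K_n$ real dimensions.* The Hermitian matrices $X$ with a real first row form a space of dimension $K_n$. It therefore suffices to show that such an $X$ is zero if $v^\dagger Xv$ vanishes on the open subset.

By analyticity, $v^\dagger Xv$ then vanishes on the whole ball, and we expand it in $\epsilon$. Orders zero and one show that the first row of $X$ is zero. Order two shows that the remaining block is $iT$, with $T$ real and antisymmetric. Order three reads

$$\sum_{j,k,l}T_{jk}S_{kl}\,\epsilon_j\epsilon_k\epsilon_l=0.$$

For $j\ne k$, the coefficient of $\epsilon_j^2\epsilon_k$ is $T_{jk}S_{kj}$. Hence $T=0$, as required.

When all $\epsilon_j$ are small and positive, $B=E^{-1}+iS$ is positive definite and $B\zeta=\mathbf 1$, the all-ones vector. By the Schur complement criterion,

$$W(\epsilon)=\begin{pmatrix}\mathbf 1^TB^{-1}\mathbf 1&-\mathbf 1^T\\-\mathbf 1&B\end{pmatrix}$$

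is positive semidefinite, with kernel spanned by $v(\epsilon)$. Its off-diagonal entries do not depend on $\epsilon$.

Fix such a point $\epsilon^*$ at which no entry of $v$ vanishes. In an arbitrarily small neighbourhood of it, choose $K_n$ points $\epsilon^{(b)}$ whose matrices $v_bv_b^\dagger$ are linearly independent. Let $\Lambda$ be the positive diagonal matrix for which

$$\Gamma_b=\Lambda v_bv_b^\dagger\Lambda,\qquad G=\sum_b\Gamma_b$$

gives $G$ a unit diagonal. Take pure states with Gram matrix $G$. By Eq. (A1) they produce $p(b|x)=(\Gamma_b)_{xx}$. As the neighbourhood shrinks, every $p(b|x)$ tends to $1/K_n$.

It remains to prove rigidity. Write $W_b=\Lambda^{-1}W(\epsilon^{(b)})\Lambda^{-1}=Y+C_b$, with $C_b$ diagonal and $Y$ independent of $b$. Every strategy satisfies

$$0\le\sum_b\mathrm{Tr}[W_b\Gamma_b^\lambda]=\mathrm{Tr}[YG]+\sum_{x,b}(C_b)_{xx}\,p_\lambda(b|x).$$

The right-hand side is affine in $p_\lambda$ and vanishes at $p$. It therefore vanishes for every strategy in a realization of $p$. Each $\Gamma_b^\lambda$ is then supported on the kernel of $W_b$, so $\Gamma_b^\lambda=t(b)\Gamma_b$. The condition $\sum_b\Gamma_b^\lambda=G$ and linear independence force $t=1$.

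Hence $p$ is rigid, and $H_{\min}$ approaches $\log_2(n^2-n+1)$. This completes the proof of Theorem 1. ∎
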